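\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\bk}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}

\title[Weil-Petersson potential for arbitrary Fuchsian groups]
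{Weil-Petersson potential, Grunsky determinant and renormalized volume for arbitrary Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any Fuchsian group. We prove that the Fuglede-Kadison determinant of $I-B_1B_1^*$, where $B_1$ is the Grunsky operator of a point of $T(\Gamma)$, is non-zero exactly on the square integrable Teichm\"uller space $T_0(\Gamma)$. We prove that $-12\pi$ times its logarithm is a K\"ahler potential of the Weil-Petersson metric on $T_0(\Gamma)$, and equals four times the renormalized volume of the associated quasi-Fuchsian orbifold. For the trivial group this recovers theorems of Takhtajan and Teo, of Bridgeman, Bromberg, Vargas Pallete and Wang, and of Martino. For surface groups it gives a determinant formula for the renormalized volume, and improves Schlenker's upper bound by the factor $\sqrt3$. We also obtain a determinant formula for convex cocompact hyperbolic $3$-manifolds of any topological type.
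\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper the main theorem of Takhtajan and Teo \cite{TT} is extended from the universal Teichm\"uller space to the Teichm\"uller space of an arbitrary Fuchsian group $\Gamma$. Their theorem says that the Grunsky operator $B_1$ of a point of $T(1)$ is Hilbert-Schmidt exactly on the Weil-Petersson component $T_0(1)$, and that $-12\pi\log\det(I-B_1B_1^*)$ is a K\"ahler potential there, equal to the universal Liouville action. This function is also four times a renormalized volume, as was proved for $C^{5,\alpha}$ curves in \cite{BBVW} and in general by Martino \cite{Mar}. Luo \cite{Luo} has treated finitely connected plane domains with sufficiently smooth boundary. For infinite $\Gamma$ these results say nothing about $T(\Gamma)$, because a non-zero $\Gamma$-equivariant Grunsky operator is never compact. We show that the characterization, the potential and the volume identity all hold for every $\Gamma$ once the trace is replaced by the von Neumann trace. The group may be infinitely generated, may have torsion, and may have arbitrarily short closed geodesics.

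For cofinite $\Gamma$ the renormalized volume, or Liouville action, is a well-known K\"ahler potential \cite{LT,KS,PTT,GMR}; what is new in that case is the determinant formula. For other groups the Weil-Petersson metric was constructed by Radnell, Schippers and Staubach \cite{RSS} for bordered surfaces, and by Yanagishita \cite{Y1,Y2}, who proved it to be K\"ahler, under Lehner's condition (a positive lower bound on the lengths of closed geodesics). We know of no earlier global potential or renormalized volume in that generality.

We now fix the notation and go through the results. Let $\D$ be the unit disk, $\D^*$ its exterior, and $\Gamma\subset\PSU(1,1)$ a discrete group. For a $\Gamma$-invariant Beltrami coefficient $\mu$ on $\D^*$, let $f=f^\mu$ be a normalized q.c.~mapping of the sphere with coefficient $\mu$ on $\D^*$ and $0$ on $\D$. Put
$$G=f\Gamma f^{-1},\quad \Omega_1=f(\D),\quad\Omega_2=f(\D^*),\quad\Omega=\Omega_1\cup\Omega_2,\quad X_i=G\bk\Omega_i,$$
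and let $g:\D^*\to\Omega_2$ be conformal. We write $\rho|dz|^2$ for the complete metric of curvature $-1$. Let $\phi$ be the quadratic differential on $\Omega$ whose pull-backs by $f|_{\D}$ and $g$ are the Schwarzian derivatives $\mathcal S(f)$ and $\mathcal S(g)$, and let $\phi_i=\phi|_{\Omega_i}$. Norms of invariant objects are taken on the quotient:
$$\|\phi_i\|_2^2=\iint_{X_i}|\phi|^2\rho^{-1}d^2z,\qquad\|\mu\|_2^2=\iint_{\Gamma\bk\D^*}|\mu|^2\rho\,d^2z .$$
The space $T_0(\Gamma)\subset T(\Gamma)$ consists of the classes which have a representative with $\|\mu\|_2<\infty$.

In Section 2 we define, by means of the Fuglede-Kadison determinant,
\begin{equation}\label{defS}
\SSS_\Gamma=-12\pi\log\Det_\Gamma(I-B_1B_1^*):\ T(\Gamma)\to[0,\infty].
\end{equation}
Theorem \ref{char} states that $T_0(\Gamma)$ is the set where $\SSS_\Gamma$ is finite, and also the set where $\|\phi_1\|_2$, or $\|\phi_2\|_2$, is finite. In Section 3 we prove (Theorem \ref{potential}) that on $T_0(\Gamma)$
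\begin{equation}
\pa\SSS_\Gamma=2\phi_2,\qquad\pa\bar\pa\SSS_\Gamma=-2i\omega_{WP}.
\end{equation}
We deduce the sharp inequalities $4\|\phi_i\|_2^2\le\SSS_\Gamma\le d^2$, where $d$ is the Weil-Petersson distance to the origin.

In Section 4 we define the renormalized volume $V_R$ of $G\bk\HH^3$, and prove (Theorem \ref{volume}) that it converges on all of $T_0(\Gamma)$ and satisfies
\begin{equation}\label{main}
V_R=\tfrac14\SSS_\Gamma=-3\pi\log\Det_\Gamma(I-B_1B_1^*).
\end{equation}
The difficulty is that the deformation is only square integrable on a non-compact surface, so that the terms of the Schl\"afli formula are not obviously integrable. Lemma \ref{estimate} shows that they vanish to second order. For a surface of finite area $a$ we obtain
\begin{equation}\label{schl}
V_R\le\frac{3a}{2}\log\cosh\frac{d}{\sqrt{3a}}\le\frac{\sqrt3}{2}\sqrt a\,d,
\end{equation}
whereas Schlenker's inequality \cite{Sch} for closed surfaces is $V_R\le\frac32\sqrt a\,d$.

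In Section 5 we pass to convex cocompact Kleinian groups. Theorem \ref{kleinian} expresses the change of $V_R$ under a q.c.~deformation through the determinant of the Dirichlet form of the limit set and a Selberg product over the compressible geodesics.

\section{Grunsky operators for $T_0(\Gamma)$}
\subsection{The trace and the determinant}
Let $\mathcal F\subset\Omega$ be a measurable fundamental domain for $G$. Integrals over $X_i$ are integrals over $\mathcal F\cap\Omega_i$. If $b\geq0$ is a density on $\Omega_i\times\Omega_j$ invariant under the diagonal action of $G$, then unfolding gives
\begin{equation}\label{unfold}
\iint_{X_i}\iint_{\Omega_j}b(z,w)\,d^2w\,d^2z=\iint_{X_j}\iint_{\Omega_i}b(z,w)\,d^2z\,d^2w.
\end{equation}
A quasi-circle has zero area, so the space of square integrable $1$-forms on the sphere is $\ell^2(G)\otimes L^2(\mathcal F)$. Equivariant operators on this space and on its closed invariant subspaces have the von Neumann trace $\tau(A)=\Tr(1_{\mathcal F}A1_{\mathcal F})$. Put $\|A\|_2^2=\tau(A^*A)=\tau(AA^*)$. We recall from \cite{At} that $\|A_1AA_2\|_2\le\|A_1\|\|A\|_2\|A_2\|$, and that $\|A\|_2^2=\iint_{\mathcal F}\iint_\Omega|A(z,w)|^2$ if $A$ has a kernel. If $\|A_1\|_2$ and $\|A_2\|_2$ are finite, then
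$$\tau(A_1A_2)=\tau(A_2A_1)=\iint_{\mathcal F}\iint_\Omega A_1(z,w)A_2(w,z)\,d^2w\,d^2z,$$
and the modulus of this number is at most $\|A_1\|_2\|A_2\|_2$.

Let $\cH_i$ be the space of square integrable holomorphic $1$-forms on $\Omega_i$. With $\psi=f^{-1}$ on $\Omega_1$ and $\psi=g^{-1}$ on $\Omega_2$, the kernel
$$\frac1\pi\left(\frac{\psi'(z)\psi'(w)}{(\psi(z)-\psi(w))^2}-\frac1{(z-w)^2}\right)$$
defines operators $K_1:\ov{\cH}_1\to\cH_1$ and $K_4:\ov{\cH}_2\to\cH_2$. On the diagonal it equals $-\phi/6\pi$. The kernel $1/\pi(z-w)^2$ defines $K_2:\ov{\cH}_2\to\cH_1$ and $K_3:\ov{\cH}_1\to\cH_2$. These four operators are equivariant. They are the Grunsky operators of \cite[Section 3.1]{TT} transplanted to $\Omega$; in particular, $B_1$ is the pull-back of $K_1$ to $\D$. It is shown there that $\|K_1\|<1$, that $K_2$ and $K_3$ are invertible, and that $\left(\begin{smallmatrix}K_1&K_2\\K_3&K_4\end{smallmatrix}\right)$ is unitary. Thus
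\begin{equation}\label{unitary}
\begin{aligned}
I-K_1K_1^*&=K_2K_2^*,&\qquad I-K_1^*K_1&=K_3^*K_3,\\
I-K_4^*K_4&=K_2^*K_2,&\qquad K_3K_1^*&=-K_4K_2^*.
\end{aligned}
\end{equation}
Following \cite{FK}, we define the determinant in \eqref{defS} by
$$-\log\Det_\Gamma(I-B_1B_1^*)=-\tau\bigl(\log(I-K_1K_1^*)\bigr)=\sum_{n=1}^\infty\frac1n\tau\bigl((K_1K_1^*)^n\bigr).$$
For trivial $\Gamma$ it is the Fredholm determinant. Clearly
\begin{equation}\label{compare}
12\pi\|K_1\|_2^2\le\SSS_\Gamma\le\frac{12\pi\|K_1\|_2^2}{1-\|K_1\|^2}.
\end{equation}
The unitary part of $K_2$ is equivariant and conjugates $K_4^*K_4$ to $K_1K_1^*$. Hence $\|K_4\|_2=\|K_1\|_2$, and $\SSS_\Gamma$ does not change when the roles of $\Omega_1$ and $\Omega_2$ are exchanged.

\subsection{Characterization of $T_0(\Gamma)$}
A \emph{normal coordinate} at $p\in\Omega_i$ is a M\"obius coordinate $u$ in which $p=\infty$ and $\Omega_i$ is the conformal image of $\D^*$ under a map
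$$h(\zeta)=\zeta+\sum_{n=1}^\infty b_n\zeta^{-n}.$$
It is unique up to rotation. Put
$$\vep(p)^2=\sum_{n=1}^\infty n|b_n|^2=\frac1\pi\iint_{\D^*}|h'-1|^2d^2\zeta.$$
By the area theorem $\vep\le1$, and the complement of $\Omega_i$ has area at most $\pi$ in this coordinate. We have $\mathcal S(h)\sim-6b_1\zeta^{-4}$ and $\rho\sim4|\zeta|^{-4}$ as $\zeta\to\infty$. Also, $\zeta^2$ times the Grunsky kernel of $h$ at $(\zeta,w)$ tends to $(1-h'(w))/\pi$. Therefore
\begin{equation}\label{eps}
\frac{|\phi|}{\rho}=\frac32|b_1|\le\frac32\vep,\qquad\iint_{X_i}\vep^2\rho\,d^2z=4\pi\|K_1\|_2^2\quad(i=1,2).
\end{equation}

\begin{lemma}\label{transport}
Let $\nu$ be a $G$-invariant Beltrami differential on $\Omega_2$. For $p\in\Omega_1$ let $m(p)^2=\iint_{\Omega_2}|\nu|^2d^2u$, computed in a normal coordinate at $p$. Then $\iint_{X_1}m^2\rho\le\pi\|\nu\|_2^2$.
\end{lemma}
\begin{proof}
In any M\"obius coordinate $z$ we have $d^2u=4\rho(p)^{-1}|z-p|^{-4}d^2z$. By \eqref{unfold},
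$$\iint_{X_1}m^2\rho=\iint_{X_2}|\nu(z)|^2\iint_{\Omega_1}\frac{4\,d^2p}{|z-p|^4}\,d^2z.$$
The inner integral is $\rho(z)$ times the area of $\Omega_1$ in a normal coordinate at $z$.
\end{proof}

\begin{lemma}\label{upper}
If $\|\mu\|_\infty\le k<1$, then $\|K_1\|_2\le\|\mu\|_2/\bigl(2\sqrt\pi(1-k)\bigr)$.
\end{lemma}
\begin{proof}
Fix $z\in\D$ and use normal coordinates at $z$ and at $f(z)$. Then $f$ becomes a q.c.~mapping $h=\zeta+O(1/\zeta)$ whose coefficient is supported in $\D$ and has Euclidean $L^2$-norm $m(z)$. Here $m$ is the function of Lemma \ref{transport} for $\Gamma$ and $\mu$. The Beurling transform is an isometry, so
$$\|h_\zeta-1\|_{L^2(\C)}=\|h_{\bar\zeta}\|_{L^2(\C)}\le m(z)+k\|h_\zeta-1\|_{L^2(\C)}.$$
Thus $\pi\vep(f(z))^2\le m(z)^2/(1-k)^2$. Now integrate, using \eqref{eps} and Lemma \ref{transport}.
\end{proof}

\begin{lemma}\label{extension}
Suppose that $\|\mu\|_\infty\le k<1$ and $\|\phi_1\|_2<\infty$. Then $[\mu]$ has a smooth $\Gamma$-invariant representative $\mu'$ with $\|\mu'\|_\infty\le k'<1$ and $\|\mu'\|_2\le C\|\phi_1\|_2$, where $k'$ and $C$ depend only on $k$.
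\end{lemma}
\begin{proof}
We interpolate between two classical extensions of $f|_\D$. Let $F_1:\D^*\to\Omega_2$ be the composition of $g$ with the Douady-Earle extension \cite{DE} of $g^{-1}\circ f|_{S^1}$. It is a q.c.~diffeomorphism with dilatation bounded in terms of $k$. For $z\in\D$ put $z^*=1/\bar z$ and $F_0(z^*)=M_z(z^*)$, where $M_z$ is the M\"obius map agreeing with $f$ to second order at $z$. This is the Ahlfors-Weill map \cite{AW}, and its Beltrami coefficient at $z^*$ has modulus $2|\mathcal S(f)(z)|/\rho(z)$. Both constructions commute with $\PSU(1,1)$ in the source and $\PSL(2,\C)$ in the target.

Let $\delta>0$ and $Y=\{z\in\D:|\mathcal S(f)(z)|\ge\delta\rho(z)\}$, and let $r(z)$ be the hyperbolic distance from $z$ to $Y$. Suppose that $r(z)\geq1$. Move $z$ to $0$ and normalize $f(\zeta)=\zeta+O(\zeta^3)$. Such normalized maps with $\|\mu\|_\infty\le k$ form a compact family. Every limit as $\delta\to0$ has zero Schwarzian near $0$, and so is the identity on $\ov\D$. The Douady-Earle extension depends continuously on the boundary values, in the topology of local smooth convergence. Hence, as $\delta\to0$, both $F_0$ and $F_1$ tend to the identity in $C^1$ near $z^*=\infty$, and the hyperbolic metric of $\Omega_2$ tends smoothly to that of $\D^*$ there. The convergence is uniform for given $k$.

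By convolving a function of $r$ with a radial kernel we get a smooth invariant function $\chi:\D\to[0,1]$, with gradient bounded by an absolute constant, such that $\chi=1$ for $r\le2$ and $\chi=0$ for $r\geq5$. Put $F(z^*)=F_1(z^*)$ if $r(z)\le2$. If $r(z)\geq1$, let $F(z^*)$ be the point at the fraction $\chi(z)$ of the hyperbolic geodesic of $\Omega_2$ from $F_0(z^*)$ to $F_1(z^*)$. Fix $\delta=\delta(k)$ so small that, where $r\geq1$, the map $F$ is a local diffeomorphism with Beltrami coefficient of modulus at most $1/2$, and lies within distance $1$ of $F_1$. Then $F:\D^*\to\Omega_2$ is a proper local diffeomorphism. So it is an equivariant q.c.~diffeomorphism with the same boundary values as $f$. Let $\mu'$ be its coefficient.

Where $r\geq5$ we have $|\mu'(z^*)|=2|\mathcal S(f)(z)|/\rho(z)$. If $r(z)\le5$, the mean value inequality shows that the integral of $|\mathcal S(f)|^2\rho^{-1}$ over the ball of radius $6$ about $z$ is at least $c\delta^2$. By \eqref{unfold}, the area of $\Gamma\bk\{r\le5\}$ is therefore at most $C\delta^{-2}\|\phi_1\|_2^2$. The bound for $\|\mu'\|_2$ follows.
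\end{proof}

\begin{theorem}\label{char}
Let $\Gamma$ be any Fuchsian group and $[\mu]\in T(\Gamma)$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $[\mu]\in T_0(\Gamma)$.
\item[(ii)] $\|K_1\|_2<\infty$.
\item[(iii)] $\SSS_\Gamma([\mu])<\infty$.
\item[(iv)] $\|\phi_1\|_2<\infty$.
\item[(v)] $\|\phi_2\|_2<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(i) are Lemma \ref{upper}, formula \eqref{eps} and Lemma \ref{extension}. The equivalence (ii)$\Leftrightarrow$(iii) is \eqref{compare}. Exchanging $\Omega_1$ and $\Omega_2$, and replacing $\Gamma$ by $g^{-1}Gg$, turns (ii)$\Leftrightarrow$(iv) into (ii)$\Leftrightarrow$(v).
\end{proof}

\begin{remark}
For trivial $\Gamma$ the theorem is due to Cui \cite{Cui} and to Takhtajan and Teo \cite{TT}. The Bers embedding of $T_0(\Gamma)$ under Lehner's condition is studied in \cite{Y1}.
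\end{remark}

The Bers embedding $[\mu]\mapsto\mathcal S(f)$ identifies $T(\Gamma)$ with an open subset of the Banach space $A_\infty(\D,\Gamma)$ of bounded invariant quadratic differentials. By Theorem \ref{char}, it identifies $T_0(\Gamma)$ with an open subset of the Banach space $A_\infty(\D,\Gamma)\cap A_2(\D,\Gamma)$, where $A_2$ is defined by the norm $\|\cdot\|_2$. This is the complex structure we use. Under Lehner's condition $A_2\subset A_\infty$, and it is the usual Hilbert manifold structure.

The values of the kernel of $B_1$ depend holomorphically on $[\mu]$, and they form a separating family of bounded functionals. By Lemmas \ref{upper} and \ref{extension}, $\|B_1\|+\|B_1\|_2$ is locally bounded on $T_0(\Gamma)$. It follows that $[\mu]\mapsto B_1$ is holomorphic for the norm $\|\cdot\|+\|\cdot\|_2$, so that $\SSS_\Gamma$ is real-analytic on $T_0(\Gamma)$. For the same reason $t\mapsto[t\mu]$, $|t|<1/\|\mu\|_\infty$, is a holomorphic curve in $T_0(\Gamma)$ whenever $\|\mu\|_2<\infty$. In particular, $T_0(\Gamma)$ is connected.

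\section{Weil-Petersson potential}
\subsection{Variations of the function $\SSS_\Gamma$}
A tangent vector to $T(\Gamma)$ at $[\mu]$ is represented by a unique bounded $G$-invariant harmonic Beltrami differential $\nu=\bar q/\rho$ on $\Omega_2$, with $q$ holomorphic. Its Weil-Petersson norm is $\|\nu\|_2$. Let $P$ be the orthogonal projection onto $\cH_2$, and let $H_\nu=\bar P\nu P:\cH_2\to\ov\cH_2$. By \cite[Lemma 3.7]{TT}, whose proof applies to any bounded $\nu$, the derivative of $B_1$ in the direction $\nu$, transplanted to $\Omega_1$, has the kernel $\pi^{-2}\iint_{\Omega_2}\nu(u)(u-z)^{-2}(u-w)^{-2}d^2u$. That is,
\begin{equation}\label{dotK}
\dot K_1=K_2H_\nu K_3.
\end{equation}

\begin{lemma}\label{hankel}
We have $12\pi\|H_\nu\|_2^2=\|\nu\|_2^2$, where both sides may be infinite. If they are finite, and $A:\ov\cH_2\to\cH_2$ is equivariant with $\|A\|_2<\infty$, then
$$\tau(H_\nu A)=\iint_{X_2}\nu(z)A(z,z)\,d^2z.$$
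\end{lemma}
\begin{proof}
The Bergman kernel satisfies $P(z,z)=\rho(z)/4\pi$, so $\|\nu P\|_2^2=\|\nu\|_2^2/4\pi$. If this is finite, then $\tau(H_\nu A)=\tau(\nu P\cdot A\bar P)$, and the reproducing property of $P$ gives the trace formula. The kernel of $H_\nu$ is antiholomorphic in both variables, and
$$H_\nu(z,z)=\iint_{\Omega_2}\nu(u)P(u,z)^2d^2u=\frac{\ov{q(z)}}{12\pi}.$$
By conformal invariance it suffices to check the last equality at the center of $\D$, where it is the mean value property. Taking $A=H_\nu^*$ proves the first claim when $\|\nu\|_2<\infty$. Conversely, the inequality $|H_\nu(z,z)|^2\le P(z,z)\iint|H_\nu(z,w)|^2d^2w$ shows that $\|H_\nu\|_2<\infty$ implies $\|\nu\|_2<\infty$.
\end{proof}

By \eqref{dotK} and Lemma \ref{hankel}, $\|\dot K_1\|_2$ and $\|\nu\|_2$ are comparable, with constants depending only on $\|K_1\|$. The diagonal of the kernel of $\dot B_1$ is $-1/6\pi$ times the derivative of the Bers embedding, and the inequality used at the end of the proof bounds its $A_2$-norm by $C\|\dot B_1\|_2$. Hence the tangent space of $T_0(\Gamma)$ consists exactly of the bounded harmonic $\nu$ with $\|\nu\|_2<\infty$.

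\begin{theorem}\label{potential}
For every Fuchsian group $\Gamma$ and every tangent vector $\nu$ to $T_0(\Gamma)$,
$$\pa\SSS_\Gamma(\nu)=2\iint_{X_2}\phi\,\nu\,d^2z,\qquad\pa\bar\pa\SSS_\Gamma(\nu,\bar\nu)=\|\nu\|_2^2.$$
Thus the Weil-Petersson metric on $T_0(\Gamma)$ is K\"ahler, and $\SSS_\Gamma$ is a global potential for it.
\end{theorem}
\begin{proof}
Differentiate the series for $\SSS_\Gamma$ along a holomorphic curve with tangent $\nu$. Since $B_1$ is holomorphic, \eqref{unitary} and \eqref{dotK} give
\begin{align*}
\frac1{12\pi}\pa\SSS_\Gamma(\nu)&=\tau\bigl((I-K_1K_1^*)^{-1}\dot K_1K_1^*\bigr)=\tau\bigl((K_2^*)^{-1}H_\nu K_3K_1^*\bigr)\\
&=-\tau\bigl((K_2^*)^{-1}H_\nu K_4K_2^*\bigr)=-\tau(H_\nu K_4).
\end{align*}
By Lemma \ref{hankel} this equals $\frac1{6\pi}\iint_{X_2}\phi\nu$. Next apply $\bar\pa$ to the first expression, and use $I+K_1^*(I-K_1K_1^*)^{-1}K_1=(I-K_1^*K_1)^{-1}$. We get
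$$\frac1{12\pi}\pa\bar\pa\SSS_\Gamma(\nu,\bar\nu)=\tau\bigl((K_2K_2^*)^{-1}\dot K_1(K_3^*K_3)^{-1}\dot K_1^*\bigr)=\tau(H_\nu H_\nu^*),$$
and Lemma \ref{hankel} applies again.
\end{proof}

\begin{remark}
The computation of the first variation follows that of \cite[Theorem 4.1]{TT}. The second formula says that the period mapping is an isometric immersion, up to a constant, into a Siegel disk defined by the trace $\tau$. For trivial $\Gamma$ this goes back to Kirillov, Yuriev and Nag; see \cite[Section 6]{TT}.
\end{remark}

\subsection{Inequalities}
\begin{corollary}\label{bounds}
Let $d$ be the Weil-Petersson distance from the origin of $T_0(\Gamma)$. Then
\begin{equation}\label{sharp}
4\|\phi_i\|_2^2\le\SSS_\Gamma\le d^2\qquad(i=1,2).
\end{equation}
The constants are best possible unless $T_0(\Gamma)$ is a point. If $\Gamma\bk\D$ has finite area $a$, then moreover
$$\|\phi_i\|_2^2\le\frac{3a}4\bigl(1-e^{-\SSS_\Gamma/3a}\bigr),\qquad\SSS_\Gamma\le6a\log\cosh\frac d{\sqrt{3a}}.$$
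\end{corollary}
\begin{proof}
Take $\nu=\bar\phi_2/\rho$. By Lemma \ref{hankel},
$$\|\phi_2\|_2^2=-6\pi\tau(H_\nu K_4)\le\frac{6\pi}{\sqrt{12\pi}}\|\phi_2\|_2\|K_4\|_2.$$
So $\|\phi_2\|_2^2\le3\pi\|K_1\|_2^2\le\SSS_\Gamma/4$, and the same holds for $\phi_1$ by symmetry. By Theorem \ref{potential} the gradient of $\SSS_\Gamma$ has norm $4\|\phi_2\|_2\le2\sqrt{\SSS_\Gamma}$. Thus $\sqrt{\SSS_\Gamma}$ is $1$-Lipschitz, which proves \eqref{sharp}.

Along the curve $[t\nu]$ with $\|\nu\|_2=1$ we have $\SSS_\Gamma=|t|^2+O(|t|^3)$. Hence $2\|\phi_2\|_2\ge|t|+o(t)$, while $d\le|t|+o(t)$. So the constants cannot be improved.

If $a<\infty$, the identity operator of $\cH_1$ has trace $a/4\pi$. Jensen's inequality then gives $\|K_1\|_2^2\le\frac a{4\pi}(1-e^{-\SSS_\Gamma/3a})$, and with it the bound for $\phi_i$. Write $\SSS_\Gamma=6a\log\cosh s$ with $s\geq0$. The gradient of $\SSS_\Gamma$ has norm at most $2\sqrt{3a}\tanh s$, so $s$ is $(3a)^{-1/2}$-Lipschitz.
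\end{proof}

\begin{remark}
Together with Theorem \ref{volume} below, this proves \eqref{schl} and $V_R\ge\|\phi_i\|_2^2$. Non-negativity of $V_R$ for closed surfaces is known \cite{BBB}, and the inequality $\|\phi_1\|_2^2\le3\pi\|K_1\|_2^2$ for trivial $\Gamma$ appears in \cite[Lemma 3.5]{TT}. We do not claim that the slope $\sqrt3/2$ in \eqref{schl} is optimal. Schlenker's inequality was applied to mapping tori in \cite{KM,BB}. The constant obtained there has since been improved by Rudd \cite{Rudd} using scalar curvature, and we claim no improvement on his result.
\end{remark}

\section{Renormalized volume}
\subsection{Epstein surfaces}
Let $\HH^3=\{(x+iy,s):s>0\}$, oriented by $-dx\wedge dy\wedge ds$, and let $o=(0,1)$. A \emph{frame} at $p\in\Omega_i$ is an element $E\in\PSL(2,\C)$ which agrees to second order at $0$ with a conformal map of $\D$ onto $\Omega_i$ sending $0$ to $p$. It is unique up to a rotation on the right. Define
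$$\cE:\Omega\times[0,\infty)\to\HH^3,\qquad\cE(p,r)=E(0,e^{-r}).$$
The visual metric of the point $\cE(p,r)$ agrees with $e^{2r}\rho$ to first order at $p$. So $\cE(\cdot,0)$ parametrizes the two Epstein surfaces \cite{Ep} of the hyperbolic metric, and $\cE$ is proper. Let $n(x)$ be the degree of $\cE$ at a point $x$ off these surfaces. Then $1-n(x)$ is the winding number of the pair of surfaces around $x$. It is zero when $\Omega_1$ is a round disk.

\begin{definition}
The signed volume between the Epstein surfaces and the renormalized volume are
$$V=\int_{G\bk\HH^3}(1-n)\,d\!\vol,\qquad V_R=V-\tfrac12\bigl(\|\phi_1\|_2^2+\|\phi_2\|_2^2\bigr).$$
\end{definition}
The subtracted term is half the total mean curvature of the two surfaces \cite{BBVW}. For trivial $\Gamma$ this is the renormalized volume of \cite{BBVW,Mar}. For a closed surface group it is the $W$-volume of the hyperbolic metric \cite{KS}, that is, the usual renormalized volume, normalized to vanish on Fuchsian groups.

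\begin{theorem}\label{volume}
For every Fuchsian group $\Gamma$ and every $[\mu]\in T_0(\Gamma)$, the integral defining $V$ converges absolutely, and $4V_R=\SSS_\Gamma$.
\end{theorem}
The proof takes up the rest of this section.

\subsection{The flux through the Epstein surfaces}
By Lemma \ref{extension} we may assume that $\mu$ is smooth, $\|\mu\|_2<\infty$ and $\|\mu\|_\infty\le k<1$. Constants $C$ below depend only on $k$. A subscript $t\in[0,1]$ refers to the point $[t\mu]$, and a dot denotes $d/dt$.

Let $\nu_t$ be the harmonic representative of the velocity of this path, extended by zero to $\Omega_{1,t}$. The path is real-analytic in $T_0(\Gamma)$, so $\|\nu_t\|_\infty$, $\|\nu_t\|_2$ and $\|K_{1,t}\|_2$ are bounded on $[0,1]$. Let $v_t$ be the continuous vector field on the sphere with $\bar\pa v_t=\nu_t$ which equals $\dot f_t\circ f_t^{-1}$ on $\ov\Omega_{1,t}$. It is continuous in $t$, and so are all its spatial derivatives on $\Omega_t$, by the smooth dependence of $f_t$ on $t$ \cite{AB}. Its flow $F_t$ is an isotopy of uniformly q.c.~mappings \cite{Re1}. By uniqueness of trajectories, $F_t=f_t$ on $\ov\D$ and $F_t\Gamma F_t^{-1}=G_t$. Since $\nu_t$ is harmonic, $F_t:\D\sqcup\D^*\to\Omega_t$ preserves hyperbolic area, by Ahlfors' lemma \cite{Ah}. Being also q.c., it is uniformly bi-Lipschitz for the hyperbolic metrics.

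Identify $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\mathfrak{sl}(2,\C)$ with the vector field $b+2a\zeta-c\zeta^2$, and with the corresponding Killing field of $\HH^3$. The value of this Killing field at $o$ is $(b+\bar c,2\re a)$, so $T_o\HH^3$ is identified with the Hermitian matrices. For a continuous vector field $v$ on the sphere and $x\in\HH^3$, let $\xi(x)\in\mathfrak{sl}(2,\C)$ be the orthogonal projection of $v$ onto the M\"obius fields, for the $L^2$ product of the visual metric of $x$. Let $W(x)$ be the value of $\xi(x)$ at $x$. This is the visual extension of Ahlfors, Thurston and Reimann; see \cite{Re2} and \cite[Appendix B]{McM}. We need the following standard property.

\begin{lemma}\label{visual}
The complex-linear extension $\Sigma$ of $d\xi(o)$ is a traceless endomorphism of $\mathfrak{sl}(2,\C)$, symmetric for the trace form. The field $W$ has zero divergence, and its strain is bounded by an absolute constant times $\|\bar\pa v\|_\infty$.
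\end{lemma}
\begin{proof}
The map $v\mapsto\Sigma$ is complex-linear, continuous and $\mathrm{SU}(2)$-equivariant, and it kills the M\"obius fields. Modulo those fields, the vector fields contain only the irreducible representations of dimensions $5,7,\dots$. The endomorphisms split into scalar, skew and symmetric traceless ones, of dimensions $1$, $3$ and $5$. This proves the first claim. The strain of $W$ at $o$ is $\re\Sigma$, and $v$ modulo M\"obius fields is bounded in terms of $\|\bar\pa v\|_\infty$. By naturality the same holds at every point.
\end{proof}

Apply this to $v_t$. Since the strain is bounded, the radial component of $W_t$ grows at most linearly, so $W_t$ has a global flow $\Phi_t$. This flow preserves volume. It conjugates $\Gamma$ to $G_t$, because the construction is natural and reproduces M\"obius fields.

For $z\in\D\sqcup\D^*$ choose locally a frame $E=E_t(z)$ at $F_t(z)$, smooth in $z$ and $C^1$ in $t$. Let $d$ now be the differential in $z$, and put
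$$A=E^{-1}dE,\qquad e=\tfrac12(A+A^*),\qquad Z=E^{-1}\dot E-E^{-1}\xi_t(Eo)E.$$
The value of $Z$ at $o$ is the velocity of the Epstein surface relative to the flow $\Phi_t$, read in the frame $E$.

To compute $A$, write the conformal map defining $E$ as $E\circ(\zeta+\frac16\phi_0\zeta^3+\cdots)$. Moving the frame amounts to precomposing this map with an infinitesimal automorphism $\alpha+i\theta\zeta-\bar\alpha\zeta^2$ of $\D$. So $A$ is the $2$-jet of $(1+\frac12\phi_0\zeta^2)(\alpha+i\theta\zeta-\bar\alpha\zeta^2)$, that is,
$$A=\begin{pmatrix}i\theta/2&\alpha\\\bar\alpha+\beta&-i\theta/2\end{pmatrix},\quad e=\begin{pmatrix}0&\kappa\\\bar\kappa&0\end{pmatrix},\quad\beta=-\tfrac12\phi_0\alpha,\quad\kappa=\alpha+\tfrac12\bar\beta.$$
Here $\theta$ is a real $1$-form, $\alpha$ is the pull-back by $F_t$ of a $(1,0)$-form, $4|\alpha|^2$ is the pull-back of the hyperbolic metric, and $\phi_0\alpha^2=F_t^*\phi_t$. Define
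$$\omega_t=-4i\,(\re Z_{11})\,\kappa\wedge\bar\kappa,\qquad\eta_t=\im\tr(Ze).$$
Rotating the frame conjugates $Z$ and $e$, and adds an imaginary diagonal matrix to $Z$. So these forms, and the number $|Z|=|\re Z_{11}|+|Z_{12}|+|Z_{21}|$, do not depend on the frame. They are globally defined on $\D\sqcup\D^*$ and $\Gamma$-invariant. Write $Q=\Gamma\bk(\D\sqcup\D^*)$.

\begin{lemma}\label{flux}
If $\int_0^1\!\iint_Q|\omega_t|\,dt<\infty$, then $V$ converges absolutely and equals $\int_0^1\!\iint_Q\omega_t\,dt$.
\end{lemma}
\begin{proof}
The maps $\tilde\cE_t(z,r)=\Phi_t^{-1}\cE_t(F_t(z),r)$ form a proper equivariant homotopy, and the degree of $\tilde\cE_t$ is $n_t\circ\Phi_t$. The signed area form of the Epstein surface is $2i\kappa\wedge\bar\kappa$, and its normal velocity towards $\Omega_t$ relative to the flow is $-2\re Z_{11}$. So $\omega_t$ is the contraction of the volume form with the velocity of $\tilde\cE_t(\cdot,0)$. For $\psi\in C_c^\infty(\HH^3)$, Stokes' theorem gives
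$$\frac d{dt}\int\psi\cdot(n_t\circ\Phi_t)\,d\!\vol=\frac d{dt}\int\tilde\cE_t^*(\psi\,d\!\vol)=-\iint_{\D\sqcup\D^*}\psi(\tilde\cE_t(z,0))\,\omega_t.$$
Since $n_0=1$ almost everywhere, the signed measure $(1-n_1\circ\Phi_1)\,d\!\vol$ is the push-forward of $\omega_t\,dt$ under the equivariant map $(t,z)\mapsto\tilde\cE_t(z,0)$. Integrate both measures, and their total variations, against a continuous function $\psi\geq0$ with $\sum_{\gamma\in\Gamma}\psi\circ\gamma=1$.
\end{proof}

The next lemma is a pointwise form of the Schl\"afli formula (cf.~\cite{KS,BBVW}). It does not require the surfaces to be immersed.

\begin{lemma}\label{schlafli}
We have
$$\omega_t=d\eta_t+F_t^*\bigl(\re(\phi_t\nu_t)\,d^2u\bigr)+\frac12\frac d{dt}F_t^*\bigl(|\phi_t|^2\rho_t^{-1}d^2u\bigr).$$
\end{lemma}
\begin{proof}
From the definition of $Z$ and from $dA=-A\wedge A$ we get
$$dZ+[A,Z]=\dot A-\Sigma e,\qquad de+A\wedge e+e\wedge A=2e\wedge e,$$
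where $\Sigma$ is the endomorphism of Lemma \ref{visual} for the field $E^*v_t$. Since $\Sigma$ is symmetric, $\tr(\Sigma e\wedge e)=0$. Therefore
$$d\tr(Ze)=\tr(\dot A\wedge e)+4Z_{11}\kappa\wedge\bar\kappa,$$
and so $\omega_t=d\eta_t-\im\tr(\dot A\wedge e)$. The form $\dot\alpha\wedge\bar\kappa+\dot{\bar\alpha}\wedge\kappa$ is real, so
$$\im\tr(\dot A\wedge e)=\im(\dot\beta\wedge\alpha)+\tfrac12\im(\dot\beta\wedge\bar\beta).$$
Omit $F_t^*$ from the notation. If $\alpha=b\,du$, then $\dot\alpha\equiv b\nu_t\,d\bar u$ modulo $\alpha$. Differentiating $\beta\wedge\alpha=0$ gives
$$\dot\beta\wedge\alpha=-\beta\wedge\dot\alpha=\tfrac12\phi_t\nu_t\,du\wedge d\bar u=-i\phi_t\nu_t\,d^2u.$$
Finally, $\beta\wedge\bar\beta=-2i|\phi_t|^2\rho_t^{-1}d^2u$, and its derivative is $2i\im(\dot\beta\wedge\bar\beta)$.
\end{proof}

\subsection{The second order estimate}
Fix $t$ and drop it from the notation. We regard $|Z|$ as a function on $\Omega$.

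\begin{lemma}\label{estimate}
There is a $G$-invariant function $m$ on $\Omega$ with $\iint_{X_1\sqcup X_2}m^2\rho\le2\pi\|\nu\|_2^2$ such that
$$|Z|\le C\bigl(\vep\,m+\|\nu\|_\infty\vep^2\bigr).$$
\end{lemma}
\begin{proof}
Work in the normal coordinate $u=1/E^{-1}$ at a point $p$, with the map $h$ of Section 2.2, and write $\vep=\vep(p)$. In this coordinate the Epstein point is $o$. Adding a M\"obius field to $v$ does not change $Z$. We shall choose that field so that the variation of $h$ is $O(1/\zeta)$. Then $\dot E=0$, and
$$|Z|\le C\sum_{j=0}^2|I_j|,\qquad I_j=\iint_\C v(u)\frac{\bar u^j}{(1+|u|^2)^4}\,d^2u.$$
Let $\mathsf T\lambda(u)=-\frac1\pi\iint\lambda(w)(w-u)^{-1}d^2w$ be the Cauchy transform. If $\lambda$ is bounded with compact support, the contribution of $\mathsf T\lambda$ to $I_j$ is $\iint\lambda k_j$. Here $k_j$ is a fixed smooth function with $k_j(e^{i\varphi}w)=e^{-i(j+1)\varphi}k_j(w)$.

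\emph{The case $p\in\Omega_1$.} Let $m(p)$ be as in Lemma \ref{transport}. Since $\Omega_2\subset\{|u|\le2\}$, we may take $v=\mathsf T\nu$, and then $\dot h=v\circ h=O(1/\zeta)$. We have $|I_j|\le C\|\nu\|_\infty$, which suffices if $\vep\ge\vep_0(k)$. By compactness of normalized q.c.~mappings we can choose $\vep_0$ so that $\vep<\vep_0$ implies $|h|>1/2$ on $\ov{\D^*}$. Assume this, and let $g_0:\D\to\Omega_2$ be conformal with $g_0(0)=0$ and $r=g_0'(0)>0$. We claim that
\begin{equation}\label{close}
\|g_0'-1\|_{L^2(\D)}\le C\vep.
\end{equation}
The area of $\Omega_2$ is at most $\pi$, so $\|g_0'-1\|_{L^2(\D)}^2\le2\pi(1-r)\le2\pi\log(1/r)$. The generalized Grunsky equality gives \cite[Remark 3.2]{TT}
$$2\pi\log\frac1r=\iint_\D\Bigl|\frac{g_0'}{g_0}-\frac1\zeta\Bigr|^2d^2\zeta+\iint_{\D^*}\Bigl|\frac{h'}h-\frac1\zeta\Bigr|^2d^2\zeta.$$
The two integrals are the Dirichlet energies of the harmonic functions on $\Omega_2$ and on $\Omega_1$ with boundary values $\log|u|$. By q.c.~reflection and the Dirichlet principle, the first is at most $C$ times the second. The second is at most $C\vep^2$, because $|h'/h-1/\zeta|\le2|h'-1|+2|h-\zeta|/|\zeta|$. This proves \eqref{close}.

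The differential $\tilde\nu=g_0^*\nu$ is $(1-|\zeta|^2)^2$ times an antiholomorphic function. It has no Fourier modes of positive order, so $\iint_\D\tilde\nu k_j=0$, and
$$I_j=\iint_\D\tilde\nu\,\bigl((g_0')^2k_j(g_0)-k_j\bigr)d^2\zeta.$$
Put $\delta=|g_0'-1|+|g_0-\zeta|$. The expression in brackets has modulus at most $C(\delta|g_0'|+\delta^2)$, and $\|\delta\|_{L^2(\D)}\le C\vep$ by \eqref{close}. Since $\iint_\D|\tilde\nu g_0'|^2=m(p)^2$, the estimate follows from the Cauchy-Schwarz inequality.

\emph{The case $p\in\Omega_2$.} Put $\tilde\nu=h^*\nu$ and $m(p)^2=\iint_{\D^*}|\tilde\nu|^2|\zeta|^{-4}d^2\zeta$. Lemma \ref{transport}, applied to the Fuchsian group $h^{-1}Gh$, gives $\iint_{X_2}m^2\rho\le\pi\|\nu\|_2^2$.

Write $F_{t+s}\circ F_t^{-1}\circ h=h_s\circ w_s$, where $h_s$ is conformal and $w_s$ is a q.c.~self-map of $\D^*$ fixing $\infty$. Differentiating at $s=0$ gives $v\circ h=\dot h+h'\dot w$. The field $\dot w$ is tangent to $S^1$, vanishes at $\infty$, and satisfies $\bar\pa\dot w=\tilde\nu$. These conditions determine it up to a rotation, which we absorb in $h_s$. In the coordinate $y=1/\zeta$ write $\tilde\nu=(1-|y|^2)^2\ov{R'''(y)}$, with $R$ holomorphic and $R=O(y^3)$. A direct check shows that in this coordinate we may take
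$$\dot w=(1-|y|^2)^2\ov{R''}+2y(1-|y|^2)\ov{R'}+2y^2\ov R-2R.$$
Returning to $\zeta$, we see that $\dot w$ has no Fourier modes of orders $0,1,2$, and that $|\dot w|\le Cm(p)|\zeta|^2$ for $|\zeta|\geq2$.

Let $\chi$ be a smooth radial function equal to $0$ for $|\zeta|\le2$ and to $1$ for $|\zeta|\geq3$, and put $\lambda=\tilde\nu-\bar\pa(\chi\dot w)$ on $\D^*$. Then $\lambda$ is supported in $\{1\le|\zeta|\le3\}$ and has no modes of orders $1,2,3$. Also $\|\lambda\|_{L^2(\C)}\le Cm(p)$ and $\|\lambda\|_\infty\le C\|\nu\|_\infty$. We may take
$$v=h_*(\chi\dot w)+\mathsf T(h_*\lambda).$$
Then $\dot h=\mathsf T(h_*\lambda)\circ h=O(1/\zeta)$ near $\infty$, as required, and
$$I_j=\iint_{\D^*}\lambda\,(h')^2k_j(h)\,d^2\zeta+\iint_{\D^*}\chi\dot w\,\frac{h'|h'|^2\,\bar h^j}{(1+|h|^2)^4}\,d^2\zeta.$$
If $h$ is replaced by the identity, both integrals vanish because of the missing modes. The function $\delta=|h'-1|+|h-\zeta|$ has $L^2$-norm at most $C\vep$ on $\{1<|\zeta|<3\}$, and is at most $C\vep$ for $|\zeta|\geq2$. The replacement changes the first integrand by at most $C|\lambda|(\delta+\delta^2)$, and the second by at most $Cm(p)\vep|\zeta|^{-4}$. This gives the estimate.
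\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
By \eqref{eps} we have $|\kappa|\le C|\alpha|$. Since $F_t$ is bi-Lipschitz, the hyperbolic norms of $\omega_t$ and $\eta_t$ are at most $C|Z|$. Lemma \ref{estimate} and \eqref{eps} bound their $L^1$-norms on $Q$ by
$$C\bigl(\|K_{1,t}\|_2\|\nu_t\|_2+\|\nu_t\|_\infty\|K_{1,t}\|_2^2\bigr),$$
which is bounded on $[0,1]$. So Lemma \ref{flux} applies.

Integrate Lemma \ref{schlafli} in $t$, and put $\eta=\int_0^1\eta_t\,dt$. All the terms other than $d\eta$ are integrable on $Q$, hence so is $d\eta$. The orbifold $Q$ is complete, so there are compactly supported Lipschitz functions $\chi_l\uparrow1$ with $\|d\chi_l\|_\infty\to0$. As $\eta$ is integrable,
$$\iint_Qd\eta=-\lim_{l\to\infty}\iint_Qd\chi_l\wedge\eta=0.$$
We conclude that
$$V=\int_0^1\re\iint_{X_{2,t}}\phi_t\nu_t\,d^2u\,dt+\tfrac12\bigl(\|\phi_1\|_2^2+\|\phi_2\|_2^2\bigr).$$
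By Theorem \ref{potential}, the first term is $\frac14\SSS_\Gamma([\mu])$.
\end{proof}

\begin{remark}
For trivial $\Gamma$ this is a new proof of the identity of \cite{BBVW,Mar}, with no approximation by smooth curves.
\end{remark}

\section{Convex cocompact Kleinian groups}
Now let $G$ be a torsion-free, non-elementary, convex cocompact Kleinian group with limit set $\Lambda$ and non-empty domain of discontinuity $\Omega$. The surface $X=G\bk\Omega$ is compact and $\Lambda$ has zero area, so the trace $\tau$ is defined as before. Put $\phi=-\mathcal S(J^{-1})$, where $J$ is a universal covering of a component of $\Omega$ by the upper half-plane $\mathbb U$. We use the known variation of the renormalized volume in the direction of a $G$-invariant Beltrami differential $\nu$ \cite{LT,KS},
\begin{equation}\label{KS}
\dot V_R=\re\iint_X\phi\,\nu\,d^2z.
\end{equation}

Let $\mathcal D$ be the Hilbert space of real functions on the sphere with finite Dirichlet integral, modulo constants, and let $\mathcal D_0$ be the closure of $C_c^\infty(\Omega)$ in it. The Dirichlet space of the limit set is $\mathcal D_\Lambda=\mathcal D/\mathcal D_0$. We identify it with $\mathcal D_0^\perp$, embed it in the $1$-forms by the differential, and complexify when taking traces. Its elements are harmonic on $\Omega$. Since $X$ is compact, its identity operator has finite trace.

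A q.c.~mapping $F$ conjugating $G$ to a Kleinian group $G'$ induces an equivariant isomorphism $F_*:\mathcal D_\Lambda\to\mathcal D_{F(\Lambda)}$, $u\mapsto u\circ F^{-1}$. Put
$$N_F=(F_*)^*F_*,\qquad\Det_GN_F=\exp\tau(\log N_F).$$
Finally, let
$$\mathcal Z(G)=\prod_c\prod_{j=1}^\infty\bigl(1-e^{-j\ell(c)}\bigr),$$
where $c$ runs over the oriented primitive closed geodesics of $X$ which lift to closed curves in $\Omega$, and $\ell(c)$ is the hyperbolic length. For incompressible boundary, $\mathcal Z(G)=1$.

\begin{theorem}\label{kleinian}
The product $\mathcal Z(G)$ converges, and
$$V_R(G')-V_R(G)=3\pi\log\left(\frac{\mathcal Z(G')}{\mathcal Z(G)}\,\Det_GN_F\right).$$
\end{theorem}
\begin{proof}
Each component of $\Omega$ is a regular covering of a component of $X$. Its deck group is non-elementary, hence non-amenable. By \cite{Br} the bottom of its spectrum is positive, so its Fuchsian group $\Pi$ has exponent of convergence less than $1$ \cite{Su}. As $X$ is compact, $\sum_ce^{-\sigma\ell(c)}<\infty$ for some $\sigma<1$. Along a q.c.~deformation $|\dot\ell|\le2\|\nu\|_\infty\ell$. So $\log\mathcal Z$ converges and may be differentiated term by term.

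Let $\mu$ be the coefficient of $F$, and join $F$ to the identity by q.c.~mappings $F_t$ with coefficients $t\mu$. The coefficient of $F_{t+s}\circ F_t^{-1}$ is $s\nu+O(s^2)$ in $L^\infty$, for some $\nu$ depending on $t$. The Fuglede-Kadison determinant is multiplicative \cite{FK}. It is therefore enough to compare the derivatives of the two sides at $s=0$ for a mapping with coefficient $\lambda=s\nu+O(s^2)$.

Such a mapping sends $u\in\mathcal D$ to a function with Dirichlet integral
$$4\iint\frac{|u_z-\bar\lambda u_{\bar z}|^2}{1-|\lambda|^2}\,d^2z=\|u\|^2-8s\re\iint\nu u_z^2\,d^2z+O(s^2)\|u\|^2.$$
Minimizing over $u+\mathcal D_0$, for $u\in\mathcal D_0^\perp$, changes this by $O(s^2)\|u\|^2$. Hence, for a real orthonormal basis $\{u_l\}$ of $\mathcal D_0^\perp$,
\begin{equation}\label{varN}
\frac d{ds}\Big|_{s=0}\log\Det_GN=-8\re\iint_X\nu\sum_l(\pa_zu_l)^2\,d^2z.
\end{equation}
The projection onto $\mathcal D_0^\perp$ is the difference of the projections onto $\mathcal D$ and onto $\mathcal D_0$. So
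$$\sum_l\pa_zu_l(z)\,\pa_wu_l(w)=\pa_z\pa_w\Bigl(-\frac1{2\pi}\log|z-w|-\mathcal G_\Omega(z,w)\Bigr),$$
where $\mathcal G_\Omega$ is the Green's function of $\Omega$. On each component, $\mathcal G_\Omega$ is the sum over $\Pi$ of translates of the Green's function of $\mathbb U$. Letting $w\to z$, we obtain
$$\sum_l(\pa_zu_l)^2=-\frac\phi{24\pi}+\frac\Theta{4\pi},\qquad J^*\Theta=\sum_{\gamma\in\Pi\setminus\{1\}}\frac{\gamma'(\zeta)}{(\zeta-\gamma\zeta)^2}\,d\zeta^2.$$
Group the terms by conjugacy classes in the Fuchsian group of the corresponding component of $X$, in which $\Pi$ is normal. Since $G$ is torsion-free, these classes are the powers $c^n$, $n\geq1$, of the geodesics in the definition of $\mathcal Z$. Represent $c$ by $\zeta\mapsto e^\ell\zeta$. The term of $c^n$ is then $\zeta^{-2}d\zeta^2/4\sinh^2(n\ell/2)$. Gardiner's formula \cite{Ga} states that $\dot\ell=\frac2\pi\re\iint_{\langle c\rangle\bk\mathbb U}\nu\zeta^{-2}d^2\zeta$. Unfolding, we get
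$$\re\iint_X\nu\,\Theta\,d^2z=\frac\pi2\sum_c\sum_{n=1}^\infty\frac{\dot\ell(c)}{4\sinh^2(n\ell(c)/2)}=\frac\pi2\,\frac d{ds}\Big|_{s=0}\log\mathcal Z.$$
Together with \eqref{KS} and \eqref{varN}, this shows that the derivative of $\log\Det_GN+\log\mathcal Z$ is $\dot V_R/3\pi$.
\end{proof}

\begin{remark}
The passage from the Poincar\'e series to the Selberg product is the one used in the local index theorem of Zograf and Takhtajan \cite{ZT}. Theorem \ref{kleinian} may be viewed as an $L^2$ counterpart of the factorization formulas for determinants of Laplacians on Schottky space \cite{MT}. It is also analogous to the formula $-\vol/6\pi$ for the $L^2$-torsion of a closed hyperbolic $3$-manifold \cite{Lu}. Apart from the quasi-Fuchsian groups covered by Theorem \ref{volume}, we have not treated Kleinian groups with cusps or infinitely generated ones.
\end{remark}

\end{document}
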